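\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lsf}{\mathrm{LSF}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\title[Brakke flows through every point of a level-set flow]{Brakke flows through every point of a level-set flow:\\ A short proof and a fractal counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

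\begin{document}

\begin{abstract}
A theorem of Daniels-Holgate states that every point of a fattening level-set flow lies on a unit-regular, integral Brakke flow from the same initial hypersurface. We give a short proof for smooth hypersurfaces and for generalised hypersurfaces of finite area. We keep the original shooting argument for the Allen--Cahn equation. One integration by parts replaces the barriers and energy estimates, and the avoidance principle replaces the comparison with non-fattening flows. The theorem was also stated for fractal hypersurfaces. We show that this case is false, by counterexamples in $\bR^3$ of every dimension between $2$ and $3$.
\end{abstract}
\maketitle

\section{Introduction}

Solutions of the parabolic Allen--Cahn equation
\begin{equation}\label{AC}
\partial_t u=\Delta u-\eps^{-2}W'(u),\qquad W(u)=\tfrac12(1-u^2)^2,
\end{equation}
are unique and depend continuously on their initial data. As $\eps\to0$, their transition layers move by mean curvature flow, $(\partial_t\mathbf x)^\perp=\mathbf H$, which can lose both properties at a singularity. Every weak evolution of a hypersurface $M$ stays inside the level-set flow $F_t(M)$, whose space-time track we denote by $\lsf(M)$. We are concerned with the converse: does every point of $\lsf(M)$ lie on a Brakke flow from $M$?

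\subsection{Background}
The level-set flow of Evans--Spruck \cite{ES} and Chen--Giga--Goto \cite{CGG} may develop an interior, or \emph{fatten}. Ilmanen--White \cite{IW} showed that this happens for some smooth closed surfaces in $\bR^3$. Hershkovits--White \cite{HW} constructed Brakke flows on the boundary of the fat region, and Bernstein--Chen--Wang \cite{BCW} constructed other flows out of cones.

Limits of \eqref{AC} were related to the level-set flow by Evans--Soner--Souganidis \cite{ESS}, and to Brakke flows by Ilmanen \cite{IlmAC}, Soner \cite{Soner} and Tonegawa \cite{Ton03}. Daniels-Holgate \cite{DH} combined these theories with a shooting argument: vary the initial interface until the solution of \eqref{AC} vanishes at a prescribed point, and then let $\eps\to0$. The resulting statement, \cite[Theorem 1.1]{DH}, answers the above question positively for \emph{generalised hypersurfaces}. These are boundaries of dimension $n+\kappa$ in $\bR^{n+1}$, $0\le\kappa<1$, with a lower density bound (Definition \ref{gen}). Those of finite area are exactly those with $\kappa=0$. A flow is said to start from such a set if its support converges to it in Hausdorff distance.

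\subsection{Results}
We give a short proof of the theorem for $\kappa=0$, and we disprove it for $\kappa>0$.

\begin{theorem}\label{main}
Let $M=\partial\Omega\subset\bR^{n+1}$ be a smooth closed hypersurface, or a generalised hypersurface with $\kappa=0$. For every $X_0\in\lsf(M)$ there is a unit-regular, integral Brakke flow $\cM=\{\mu_t\}_{t\ge0}$ with
\[X_0\in\supp\cM\subset\lsf(M),\]
which starts from $M$ in the following senses as $t\to0$.
\begin{enumerate}
\item[(a)] If $M$ is smooth, then $\mu_t\to\mu_0=\cH^n\lfloor M$.
\item[(b)] If $M=\partial\overline\Omega$, or more generally if $F_t(M)\to M$ in Hausdorff distance, then $\supp\mu_t\to M$ in Hausdorff distance.
\end{enumerate}
\end{theorem}

No fattening hypothesis is needed. The condition $F_t(M)\to M$ is not stated in \cite{DH}, but without it no Brakke flow at all starts from $M$; see Section \ref{slit}.

\begin{theorem}\label{false}
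For every $\kappa\in(0,1)$ there are a generalised hypersurface $M\subset\bR^3$ with exponent $\kappa$, whose level-set flow fattens, and a point $X_0\in\lsf(M)$ with the following property. No integral Brakke flow $\{\mu_t\}_{t>0}$ such that $\sup_{\supp\mu_t}\dist(\cdot,M)\to0$ as $t\to0$ contains $X_0$ in its support.
\end{theorem}

\begin{remark}
This refutes even the weakest reading of the fractal case, since the flows may have any multiplicity and unbounded mass as $t\to0$. The gap in \cite[\S3.3]{DH} is in the energy bound $C\eps t^{-(1+\kappa)/2}$. It comes from estimates valid for $t\le\eps^2$, and so yields only $C\eps^{-\kappa}$.
\end{remark}

The shooting argument in our proof of Theorem \ref{main} is that of \cite{DH}, and we too rely on the convergence of \eqref{AC} to integral Brakke flows. There are two simplifications.

First, we shoot with the classical data $\tanh((d-s)/\eps)$, where $d$ is the signed distance to $M$ (compare \cite{ESS,IlmAC}), in place of discontinuous data. Their energy is an average of areas of level sets of $d$, and one integration by parts bounds all these areas. This removes the barriers and energy estimates of \cite[\S3]{DH}, together with Soner's analysis of the discrepancy.

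Second, we work on a torus and let $s$ run through all values of $d$. The solutions at the two ends then have constant, opposite signs. The selected parameter must tend to $0$, since a Brakke flow from any other level of $d$ avoids $\lsf(M)$. Thus neither \cite{ESS} nor any choice of non-fattening levels is needed.

We also prove unit-regularity and two-sided Hausdorff convergence, for which \cite{DH} gives no separate argument. The proof of Theorem \ref{main} occupies Sections \ref{energysec} and \ref{familysec}. It uses nothing from Section \ref{examples}, where we deduce Theorem \ref{false} from the well-posedness of the flow of two-spheres established by Bamler--Kleiner \cite{BK}.

\section{Background and Preliminaries}

We write $N_r(K)$ for the closed $r$-neighbourhood of a set $K$, and $|K|$ for its Lebesgue measure.

\begin{definition}[\cite{DH}]\label{gen}
The boundary $M$ of a bounded open set $\Omega\subset\bR^{n+1}$ is a \emph{generalised hypersurface} with exponent $\kappa\in[0,1)$ if $\cH^{n+\kappa}(M)<\infty$ and, for some $\theta,\delta>0$,
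\[\cH^{n+\kappa}(M\cap B(p,r))\ge\theta r^{n+\kappa}\qquad\text{for all }p\in M,\ 0<r\le\delta.\]
\end{definition}
When $M$ is smooth we take $\Omega$ to lie on one side of it, so that $M=\partial\overline\Omega$ and $\kappa=0$.

\subsection{Weak Mean Curvature Flow}
We use the standard notions of level-set flow and integral Brakke flow \cite{Brakke,IlmER}. The support of a Brakke flow $\cM=\{\mu_t\}$ is the closure of $\bigcup_t\supp\mu_t\times\{t\}$. Its Gaussian density at a point $X=(x,t)$ after the initial time is
\[\Theta(X)=\lim_{t'\uparrow t}\int\rho_X(\cdot,t')\,d\mu_{t'},\qquad \rho_X(y,t')=(4\pi(t-t'))^{-n/2}e^{-|y-x|^2/4(t-t')}.\]
By Huisken's monotonicity formula, the integral is non-increasing in $t'$. The flow is \emph{unit-regular} if it is smooth in a full space-time neighbourhood of every point with $\Theta=1$.

\begin{theorem}[Avoidance, {\cite[\S10]{IlmER}, \cite[Appendix B]{HW}}]\label{avoid}
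Disjoint closed sets, one of them compact, have disjoint level-set flows. An integral Brakke flow $\cM=\{\mu_t\}_{t\ge0}$ satisfies $\supp\cM\subset\lsf(\supp\mu_0)$. In particular, $\supp\mu_t\subset N_{\sqrt{2nt}}(\supp\mu_0)$.
\end{theorem}

\begin{theorem}[Compactness and regularity, \cite{Brakke,IlmER,Whi97,KT,Ton14}]\label{brakke}\leavevmode
\begin{enumerate}
\item[(i)] Integral Brakke flows with uniform local mass bounds subconverge to an integral Brakke flow. The density is upper semicontinuous in the point and the flow. It is at least $1$ on the support and $0$ elsewhere.
\item[(ii)] A tangent flow at a point with $\Theta=1$ is a static hyperplane of multiplicity one, which may disappear at some time $t\ge0$.
\item[(iii)] If integral Brakke flows converge, in an open subset of space-time, to a smooth flow of multiplicity one, then they converge smoothly on compact subsets.
\end{enumerate}
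\end{theorem}

\subsection{Parabolic Allen--Cahn}
We solve \eqref{AC} on $\bT=\bR^{n+1}/\bZ^{n+1}$, and identify objects on $\bT$ with periodic objects on $\bR^{n+1}$. The normalised energy measure of a solution is
\[\mu^\eps_t=\frac34\Big(\frac\eps2|\nabla u|^2+\frac{W(u)}\eps\Big)dx.\]
Call $u$ \emph{well prepared} if $u(\cdot,0)=\tanh(z/\eps)$ with $z$ a $1$-Lipschitz function. By Ilmanen \cite[\S\S3--4]{IlmAC}, applied to mollifications of $z$, such a solution satisfies
\begin{equation}\label{mono}
\eps|\nabla u|\le1-u^2,\qquad\text{and}\qquad t'\mapsto\int_{\bR^{n+1}}\rho_X(\cdot,t')\,d\mu^\eps_{t'}\ \text{ is non-increasing for every }X.
\end{equation}

\begin{theorem}[Sharp interface limit, \cite{IlmAC,Ton03,TT}]\label{limit}
Let $u_j$ be well-prepared solutions with $\eps_j\to0$, whose energy measures satisfy $\mu^j_0(\bT)\le E$. Along a subsequence, for every $t\ge0$ we have $\mu^j_t\to\mu_t$, and $u_j(\cdot,t)\to2\chi_{\Omega_t}-1$ in $L^1(\bT)$, where:
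\begin{enumerate}
\item[(i)] $\cM=\{\mu_t\}_{t\ge0}$ is an integral Brakke flow;
\item[(ii)] $t\mapsto\chi_{\Omega_t}$ is continuous in $L^1$, and $|D\chi_{\Omega_t}|\le\mu_t$ for all $t$;
\item[(iii)] for a.e.\ $t$, the multiplicity of $\mu_t$ is even almost everywhere off the reduced boundary of $\Omega_t$.
\end{enumerate}
\end{theorem}
We call any such $\cM$ a \emph{limit flow}.

\begin{remark}
Items (i)--(iii) appear together in \cite[Theorem 2.3]{TT}, with zero transport term; see also \cite[\S\S2, 4]{CG}. They are stated in \cite{TT} for a particular sequence of initial data, but are derived from the hypotheses of \cite[Theorem 4.1]{TT}. Beyond ours, these hypotheses are bounds on the density ratios and on $\eps^k|\nabla^ku|$ for $k\le3$. Both hold from any positive time onwards, by \eqref{mono} and interior parabolic estimates, so a diagonal argument gives the theorem for $t>0$. It extends to $t=0$ because the dissipation bound $\frac34\iint\eps(\partial_tu)^2\le E$ and Cauchy--Schwarz give
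\[\mu^j_t(\phi)\le\mu^j_0(\phi)+CE\|\nabla\phi\|_\infty\sqrt t,\qquad\|G(u_j(\cdot,t))-G(u_j(\cdot,0))\|_{L^1}\le CE\sqrt t,\]
where $0\le\phi\in C^1(\bT)$ and $G(u)=u-u^3/3$.
\end{remark}

\section{The Energy Estimate and Limit Flows}\label{energysec}

Let $M=\partial\Omega$ be as in Theorem \ref{main}, scaled so that $\overline\Omega\subset B(0,1/5)$. Let $d$ be the signed distance to $M$ in $\bT$, positive in $\Omega$. For $s\in\bR$, let $u^\eps_s$ be the well-prepared solution with
\[u^\eps_s(\cdot,0)=\tanh\Big(\frac{d-s}\eps\Big).\]

\subsection{The energy estimate}
\begin{lemma}\label{energy}
The initial energy of $u^\eps_s$ is bounded independently of $\eps$ and $s$. If $\eps_j\to0$ and $s_j\to s$, then any limit flow of $u^{\eps_j}_{s_j}$ has $\supp\mu_0\subset\{d=s\}$. If moreover $M$ is smooth and $s=0$, then $\mu_0=\cH^n\lfloor M$.
\end{lemma}

\begin{proof}
For $r\le\delta$, a maximal disjoint family of $r$-balls centred on $M$ has at most $\cH^n(M)/(\theta r^n)$ members, and the tripled balls cover $N_r(M)$. Since $|\bT|=1$, there is thus a constant $A$ such that $|\{|d|\le r\}|\le Ar$ for all $r>0$. In particular $|M|=0$, and $|\nabla d|=1$ almost everywhere.

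The function $d^2-|x|^2$ is an infimum of affine functions, so $\Delta(d^2/2)\le n+1$ as distributions. Test this against $\psi(|d|)$, where $\psi=1$ on $[0,r]$, $\psi=0$ on $[r+h,\infty)$, and $\psi$ is linear in between. We get
\[\frac1h\int_{\{r<|d|<r+h\}}|d|\,dx\le(n+1)A(r+h).\]
Using the coarea formula and letting $h\to0$ gives $\cH^n(\{|d|=r\})\le(n+1)A$ for a.e.\ $r$. (This is a form of Kneser's inequality for parallel sets; see \cite{Stacho}.)

By the coarea formula again, the initial energy measure is
\[\int_\bR\frac3{4\eps}\sech^4\Big(\frac{r-s}\eps\Big)\ \cH^n\lfloor\{d=r\}\ dr.\]
The weight is a probability density which concentrates at $r=s$ as $\eps\to0$. All three claims follow.
\end{proof}

\subsection{Limit flows}
The next lemma is a version of Ilmanen's clearing-out lemma \cite[\S6]{IlmAC}.

\begin{lemma}\label{zeros}
Let $\cM$ be the limit flow of $u_j$. If $u_j(x_j,t_j)=0$ and $(x_j,t_j)\to X=(x,t)$ with $t>0$, then $X\in\supp\cM$.
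\end{lemma}

\begin{proof}
By \eqref{mono}, $|u_j(\cdot,t_j)|\le1/2$ on $B(x_j,\eps_j/2)$. With $Y_j=(x_j,t_j+\eps_j^2)$, the potential energy in this ball gives $\int\rho_{Y_j}(\cdot,t_j)\,d\mu^j_{t_j}\ge c(n)>0$. By \eqref{mono}, the same bound holds at any fixed time $t'<t$ once $j$ is large. Letting $j\to\infty$ and then $t'\uparrow t$ gives $\Theta(X)\ge c(n)$.
\end{proof}

Consequently, near any point of $\{t>0\}\setminus\supp\cM$, the functions $u_j$ eventually have no zeros. Since they converge in $L^1$ on each time slice, their sign there is eventually constant and equals $2\chi_{\Omega_t}-1$. We call this sign the \emph{phase}. It is locally constant on $\{t>0\}\setminus\supp\cM$.

As observed in \cite{TT}, the phase obstructs sudden vanishing. A local form of this observation gives unit-regularity. For stronger regularity results at the level of $u_j$, see \cite{NW}.

\begin{lemma}\label{unit}
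Every limit flow $\cM$ is unit-regular.
\end{lemma}

\begin{proof}
Suppose $\Theta(X)=1$. By Theorem \ref{brakke}(ii), some parabolic dilations $\cM^k$ of $\cM$ about $X$ converge to a multiplicity one hyperplane, say $\{x_{n+1}=0\}$, which may disappear at a time $t\ge0$. Write $x=(x',x_{n+1})$. For large $k$ the sets
\[Q^\pm=\{|x'|\le1,\ 1\le\pm x_{n+1}\le2,\ |t|\le2\}\]
miss $\supp\cM^k$, by Theorem \ref{brakke}(i), so each has a constant phase.

For $t\in[-2,-1]$, the part of $\cM^k$ between $Q^+$ and $Q^-$ is a single smooth graph of multiplicity one, by Theorem \ref{brakke}(iii). The two phases are therefore opposite, by Theorem \ref{limit}(iii). Now Theorem \ref{limit}(ii) shows that, for every $|t|\le2$, the mass of $\cM^k$ in $\{|x'|\le1,\ |x_{n+1}|\le2\}$ is at least the area of the unit $n$-disc. So the hyperplane does not disappear before $t=2$. By Theorem \ref{brakke}(iii), $\cM$ is smooth in a full neighbourhood of $X$.
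\end{proof}

\section{Shooting in the Family of Allen--Cahn Solutions}\label{familysec}

\begin{proposition}\label{shoot}
Let $X\in\lsf(M)\cap\{t>0\}$. For each $\eps>0$ there is a unique $s=s(\eps,X)$ with $u^\eps_s(X)=0$. Moreover, $s(\eps,X)\to0$ as $\eps\to0$.
\end{proposition}

\begin{proof}
By the maximum principle, $s\mapsto u^\eps_s(X)$ is continuous and strictly decreasing. It is positive for $s<\min d$ and negative for $s>\max d$. It therefore has exactly one zero, which lies in $[\min d,\max d]$.

Suppose $\eps_j\to0$ and $s(\eps_j,X)\to s\ne0$. By Lemma \ref{energy}, a subsequence has a limit flow whose initial support lies in the closed set $\{d=s\}$, which is disjoint from $M$. By Theorem \ref{avoid}, this flow avoids $\lsf(M)$. By Lemma \ref{zeros}, its support contains $X$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $X_0=(x_0,t_0)$ has $t_0>0$. Indeed, if $t_0=0$, take the flow through any later point and, if $x_0\notin\supp\mu_0$, add $\cH^n\lfloor M$ to $\mu_0$. This preserves Brakke's inequality.

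Consider any limit flow of solutions $u^{\eps_j}_{s_j}$ with $s_j\to0$. It has $\Omega_0=\Omega$ and $\supp\mu_0\subset M+\bZ^{n+1}$. By Theorem \ref{avoid}, up to time $1/(50n)$ it stays in the disjoint balls of radius $2/5$ about the lattice points. Its part in $B(0,2/5)$ is thus a Brakke flow supported in $\lsf(M)$, and it is extinct before that time because $M\subset B(0,1/5)$. We identify the periodic flow with this part.

Now let $\cM$ be such a limit flow with $s_j=s(\eps_j,X_0)$, as Proposition \ref{shoot} allows. It is unit-regular by Lemma \ref{unit}, and $X_0\in\supp\cM$ by Lemma \ref{zeros}. It remains to check the initial conditions.

\smallskip
(a) Lemma \ref{energy} gives $\mu_0=\cH^n\lfloor M=|D\chi_\Omega|$. For smooth $\phi\ge0$, Brakke's inequality gives $\limsup_{t\to0}\mu_t(\phi)\le\mu_0(\phi)$. Theorem \ref{limit}(ii) and lower semicontinuity of perimeter give $\liminf_{t\to0}\mu_t(\phi)\ge\mu_0(\phi)$.

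\smallskip
(b) Suppose the supports of a limit flow with $s_j\to0$ do not converge to $M$. Since they lie in $N_{\sqrt{2nt}}(M)$, they must miss some ball $B(p,2r)$, with $p\in M$, along a sequence of times tending to $0$. By Theorem \ref{avoid} the flow then misses
\[Q=B(p,r)\times(0,r^2/2n).\]
So the phase is constant on $Q$. By Theorem \ref{limit}(ii), $2\chi_\Omega-1$ equals this constant a.e.\ in $B(p,r)$. The constant is $+1$, because the open set $\Omega$ meets $B(p,r)$. If $M=\partial\overline\Omega$ this is impossible, so $\cM$ satisfies (b).

Finally, assume only that $F_t(M)\to M$. Let $\{X_i\}_{i\ge1}$ be dense in $\lsf(M)\cap\{t>0\}$. Take $s_j=1/j$, and take $\eps_j\to0$ so small that $s(\eps_j,X_i)<1/j$ for all $i\le j$. A limit flow $\cN$ of this sequence has phase $-1$ at every $X_i$ outside its support. Any set $Q$ as above contains some $X_i$, so it cannot have phase $+1$. Hence the supports of $\cN$ converge to $M$, and we replace $\cM$ by $\cM+\cN$. The sum is an integral Brakke flow, since first variations add and $|\mathbf H|^2$ is convex. It is unit-regular because densities add, so that a point of density $1$ lies outside the support of one summand.
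\end{proof}

\section{Examples}\label{examples}

We now show that the hypotheses of Theorem \ref{main} cannot be dropped. We use some further standard properties of the level-set flow of compact sets \cite{ES,IlmER,HW}. It is a monotone semigroup, it commutes with decreasing intersections and finite disjoint unions, and $\partial F_t(A)\subset F_t(\partial A)$.

It follows that the extinction time $T(K)=\max\{t:F_t(K)\ne\emptyset\}$ is upper semicontinuous in $K$. It also follows that an integral Brakke flow $\{\mu_t\}_{t>0}$ with $\sup_{\supp\mu_t}\dist(\cdot,M)\to0$ is supported in $\lsf(M)$. Indeed, by Theorem \ref{avoid} it is supported in $\lsf(N_r(M))$ for every $r>0$.

\subsection{A slit}\label{slit}
Let $U$ be the region bounded by a fattening surface $Z\subset\bR^3$ from \cite{IW}, and let $D\subset U$ be a closed flat disc. Then $M=\partial(U\setminus D)=Z\cup D$ is a generalised hypersurface with $\kappa=0$. The disc vanishes instantly \cite[\S8]{ES}, so $F_t(M)=F_t(Z)$ for $t>0$. No Brakke flow can therefore converge to $M$ in Hausdorff distance.

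\subsection{An infinitely doubled sphere}
A \emph{sphere} will mean a smoothly embedded two-sphere in $\bR^3$. The following is \cite[Corollary 1.3 and Theorem 1.7]{BK}, which builds on \cite{Brendle,CHH,HW}, combined with the monotonicity of genus \cite{Whi95}.

\begin{theorem}\label{spheres}
Let $\Sigma$ be a sphere. Almost every $t\in(0,T(\Sigma))$ is regular, meaning that near time $t$ the level-set flow is a smooth flow of finitely many disjoint spheres. If spheres $\Sigma_i$ converge smoothly to $\Sigma$, then $F_t(\Sigma_i)\to F_t(\Sigma)$ at regular times.
\end{theorem}

Thus $T$ is lower semicontinuous, and hence continuous, on the space of spheres. We use this to join two parallel copies of a sphere by a neck that neither pinches nor opens too early. Chen--Sun \cite{CS} tune a neck in a similar way to obtain flows converging to a double plane.

\begin{lemma}\label{double}
Let $\Sigma$ be a sphere and $0<b<T(\Sigma)$. For all small $\eta>0$ there is a sphere $\Sigma^\eta\subset N_\eta(\Sigma)$ with $T(\Sigma^\eta)=b$ and $|N_r(\Sigma^\eta)|\le Cr$ for $0<r\le1$. The constant $C$ depends only on $\Sigma$.
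\end{lemma}

\begin{proof}
Parametrise $N_\eta(\Sigma)$ by $S^2\times[-1,1]$, using a fixed parametrisation of $\Sigma$ and the normal coordinate divided by $\eta$. For $0<\lambda<\pi$, let $D_\lambda\subset S^2$ be the disc of radius $\lambda$ about a fixed point $p$. Let $A_\lambda\subset N_\eta(\Sigma)$ correspond to $D_\lambda\times[-1,1]$ with its corners rounded, symmetrically and smoothly in $\lambda$, at a scale tending to $0$ as $\lambda\to\pi$.

In $S^2\times[-1,1]$, the spheres $\partial A_\lambda$ are surfaces of revolution with profiles of bounded length. So in $\bR^3$ they are images of a square under maps with Lipschitz constants independent of $\lambda$ and $\eta$. This gives the volume bound.

For small $\lambda$, the set $A_\lambda$ lies in a ball of radius $2\eta$, so $T(\partial A_\lambda)\le\eta^2<b$. By continuity of $T$, it suffices to show that $T(\partial A_\lambda)\ge T(\Sigma)$ for $\lambda$ near $\pi$.

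As $\lambda\to\pi$, the area measure of $\partial A_\lambda$ tends to that of $\partial N_\eta(\Sigma)$. Fix $t>0$ so small that the smooth flow $\Sigma_t$ of $\Sigma$ meets $F_t(\overline B(p,\eta/2))$, and that $\int_{\partial N_\eta(\Sigma)}\rho_{(x,t)}(\cdot,0)<1/2$ for all $x\in\Sigma_t$. For $\lambda$ near $\pi$, the corresponding integrals over $\partial A_\lambda$ are less than $1$. Theorem \ref{main}(a) and monotonicity then show that $\Sigma_t$ misses $F_t(\partial A_\lambda)$, and hence misses $\partial F_t(A_\lambda)$. But $\Sigma_t$ is connected, and it meets $F_t(A_\lambda)$ because $\overline B(p,\eta/2)\subset A_\lambda$. So $\Sigma_t\subset F_t(A_\lambda)$, and $T(\partial A_\lambda)\ge T(A_\lambda)\ge T(\Sigma)$.
\end{proof}

\begin{definition}
A compact set $K$ is \emph{$(m,\tau,a)$-heavy} if $1<\tau<a<T(K)$, and every integral Brakke flow $\{\mu_t\}_{t\ge\tau}$ whose support lies in $\lsf(K)$ and reaches time $a$ has $\mu_\tau(\bR^3)>m$.
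\end{definition}

By Theorem \ref{brakke}(i), flows in $\lsf(N_\eta(K))$ which have mass at most $m$ and reach time $a$ subconverge, as $\eta\to0$, to such a flow in $\lsf(K)$. So if $K$ is $(m,\tau,a)$-heavy, then so is $N_\eta(K)$ for small $\eta$.

\begin{lemma}\label{heavy}
Let $\Sigma$ be an $(m,\tau,a)$-heavy sphere. There are $\tau'<\tau$ and $a<a'<b<T(\Sigma)$ such that the spheres $\Sigma^\eta$ of Lemma \ref{double} are $(2m,\tau',a')$-heavy for all small $\eta$.
\end{lemma}

\begin{proof}
Choose an interval $[\tau',\tau'']\subset(1,\tau)$ of regular times. From time $\tau'$ onwards, $\lsf(\Sigma)$ is the disjoint union of the flows of finitely many spheres. Choose $a'\in(a,T(\Sigma))$ so that each of these flows either is extinct before $a'$ or lasts until $T(\Sigma)$. Fix $b\in(a',T(\Sigma))$.

Suppose the claim fails along a sequence $\eta\to0$. Then there are flows $\{\mu^\eta_t\}_{t\ge\tau'}$ in $\lsf(\Sigma^\eta)$ which have mass at most $2m$ and reach time $a'$. They subconverge to a flow $\{\mu_t\}$ in $\lsf(\Sigma)$ with the same two properties. Its part in one of the above flows, say $\{C_t\}$, reaches time $a'$. So $\{C_t\}$ lasts until $T(\Sigma)$.

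For a.e.\ $t\in(\tau',\tau'')$, the constancy theorem gives $\mu_t\lfloor C_t=k(t)\,\cH^2\lfloor C_t$ with an integer $k(t)\ge1$. By Theorem \ref{main}, some flow starting from $\cH^2\lfloor C_t$ at time $t$ reaches time $T(\Sigma)$. Since $\Sigma$ is heavy and mass is non-increasing, $\cH^2(C_t)>m$. Hence $k(t)=1$.

Fix $t\in(\tau',\tau'')$. By Theorem \ref{brakke}(iii), the sets $\supp\mu^\eta_t\subset F_t(\Sigma^\eta)$ contain spheres $C^\eta$ converging smoothly to $C_t$. Therefore
\[b=T(\Sigma^\eta)\ge t+T(C^\eta)\longrightarrow t+T(C_t)=T(\Sigma),\]
a contradiction.
\end{proof}

\begin{proposition}\label{K}
For each $\alpha\in(0,1)$ there is a compact set $K\subset\bR^3$ with $|N_r(K)|\le C_0r^\alpha$ for $0<r<1$, and a point $X_0\in\lsf(K)\cap\{t>1\}$ which lies on no integral Brakke flow $\{\mu_t\}_{t\ge1}$ supported in $\lsf(K)$.
\end{proposition}

\begin{proof}
A round sphere $\Sigma_0$ with $T(\Sigma_0)>3$ is $(1,2,3)$-heavy, by monotonicity. Choose $C_0$ so that, for $j=0$,
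\begin{equation}\label{vol}
|N_r(\Sigma_j)|<C_0r^\alpha\qquad(0<r\le1).
\end{equation}
If $\Sigma_j$ satisfies \eqref{vol}, then so does $\Sigma_j^\eta$ for small $\eta$. For $r$ below a threshold independent of $\eta$, this follows from Lemma \ref{double}. For the remaining $r$, it follows from $N_r(\Sigma_j^\eta)\subset N_{r+\eta}(\Sigma_j)$ and continuity of the volume in the radius.

By Lemma \ref{heavy} and induction, we obtain spheres $\Sigma_j$ satisfying \eqref{vol} and nested neighbourhoods $K_j=N_{\eta_j}(\Sigma_j)$, with $\eta_j\to0$, such that $K_j$ is $(2^j,\tau_j,a_j)$-heavy and $a_j$ is increasing. Then $K=\bigcap K_j$ satisfies the volume bound, and $T(K)\ge a_j$ for all $j$.

Take $X_0\in\lsf(K)$ at time $T(K)$. A flow through $X_0$ as in the statement would have $\mu_1(\bR^3)\ge\mu_{\tau_j}(\bR^3)>2^j$ for every $j$. This is impossible for a Radon measure with compact support.
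\end{proof}

It remains to enforce the lower density bound. We do this by adding dust which vanishes instantly.

\begin{proof}[Proof of Theorem \ref{false}]
Put $q=2+\kappa$, and take $K$ and $X_0$ from Proposition \ref{K} with $\alpha=1-\kappa/2$. Dilate and translate the fattening surface $Z=\partial U$ so that $K\subset U$, and set $K'=K\cup Z$. By the volume bound, a maximal $2^{-k}$-separated set $P_k\subset K'$ has at most $C2^{k(q-\kappa/2)}$ points. In particular, $\cH^q(K')=0$.

For $k=1,2,\dots$ in turn, and each $p\in P_k$, choose a closed cube $Q\subset B(p,2^{-k})\cap(U\setminus K)$ of side $\ell\le2^{-k}$, disjoint from the cubes already chosen. Divide it into $m^3$ equal cubes, where $m$ is the least positive integer with $m^3(\ell/m)^q\ge2^{-kq}$. In each, place a scaled copy of a fixed self-similar Cantor set in $(0,1)^3$ of dimension $q$. The union $D_Q$ of these copies satisfies
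\[\cH^q(D_Q)\le C2^{-kq},\qquad\cH^q(D_Q\cap B(x,r))\ge cr^q\quad(x\in D_Q,\ r\le2^{1-k}).\]
For the lower bound, use the copy containing $x$ if $r\le2\ell/m$. If $2\ell/m\le r\le2\ell$, the ball contains at least $c(rm/\ell)^3$ copies. If $r\ge2\ell$, it contains them all.

Let $D=\bigcup D_Q$ and $\Omega=U\setminus(K\cup D)$. Then $\Omega$ is open, its boundary is $M=K'\cup D$, and $\cH^q(M)\le C\sum_k2^{-k\kappa/2}<\infty$. A ball of radius $r\le1$ centred on $K'$ contains some $D_Q$ with $2^{-k}\ge r/4$. A ball of radius $r\ge2^{1-k}$ centred on a set $D_Q$ of generation $k$ contains a ball of radius $r/2$ centred on $K'$. So $M$ is a generalised hypersurface with exponent $\kappa$.

Each $D_Q$ is a finite disjoint union of compact sets of arbitrarily small diameter, so it vanishes instantly. Removing finitely many $D_Q$ from $M$ therefore leaves $F_t(M)$ unchanged for $t>0$. Passing to the decreasing intersection, we find that $F_t(M)$ is the disjoint union of $F_t(K)$ and $F_t(Z)$. In particular, it fattens. A flow through $X_0$ as in the theorem would be supported in $\lsf(M)$, and its part in $\lsf(K)$ would contradict Proposition \ref{K}.
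\end{proof}

\begin{thebibliography}{CGG91}

\bibitem[BCW24]{BCW} J.~Bernstein, L.~Chen and L.~Wang, \emph{Existence of monotone Morse flow lines of the expander functional}, arXiv:2404.08541.

\bibitem[BK23]{BK} R.~H. Bamler and B.~Kleiner, \emph{On the multiplicity one conjecture for mean curvature flows of surfaces}, arXiv:2312.02106.

\bibitem[Bra78]{Brakke} K.~A. Brakke, \emph{The motion of a surface by its mean curvature}, Princeton University Press, 1978.

\bibitem[Bre16]{Brendle} S.~Brendle, \emph{Embedded self-similar shrinkers of genus $0$}, Ann. of Math. 183 (2016), 715--728.

\bibitem[CG21]{CG} J.~Chen and P.~Gaspar, \emph{Mean curvature flow and low energy solutions of the parabolic Allen--Cahn equation on the three-sphere}, arXiv:2107.09140.

\bibitem[CGG91]{CGG} Y.-G. Chen, Y.~Giga and S.~Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. 33 (1991), 749--786.

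\bibitem[CHH22]{CHH} K.~Choi, R.~Haslhofer and O.~Hershkovits, \emph{Ancient low-entropy flows, mean-convex neighborhoods, and uniqueness}, Acta Math. 228 (2022), 217--301.

\bibitem[CS23]{CS} J.~Chen and A.~Sun, \emph{Mean curvature flow with multiplicity $2$ convergence in $\bR^3$}, arXiv:2312.17457.

\bibitem[DH25]{DH} J.~M. Daniels-Holgate, \emph{Non-uniqueness in mean curvature flow: Non-canonical solutions via the parabolic Allen--Cahn}, arXiv:2510.06979.

\bibitem[ES91]{ES} L.~C. Evans and J.~Spruck, \emph{Motion of level sets by mean curvature. I}, J. Differential Geom. 33 (1991), 635--681.

\bibitem[ESS92]{ESS} L.~C. Evans, H.~M. Soner and P.~E. Souganidis, \emph{Phase transitions and generalized motion by mean curvature}, Comm. Pure Appl. Math. 45 (1992), 1097--1123.

\bibitem[HW20]{HW} O.~Hershkovits and B.~White, \emph{Nonfattening of mean curvature flow at singularities of mean convex type}, Comm. Pure Appl. Math. 73 (2020), 558--580.

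\bibitem[Ilm93]{IlmAC} T.~Ilmanen, \emph{Convergence of the Allen--Cahn equation to Brakke's motion by mean curvature}, J. Differential Geom. 38 (1993), 417--461.

\bibitem[Ilm94]{IlmER} T.~Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. 108 (1994), no.~520.

\bibitem[IW24]{IW} T.~Ilmanen and B.~White, \emph{Fattening in mean curvature flow}, arXiv:2406.18703.

\bibitem[KT14]{KT} K.~Kasai and Y.~Tonegawa, \emph{A general regularity theory for weak mean curvature flow}, Calc. Var. Partial Differential Equations 50 (2014), 1--68.

\bibitem[NW20]{NW} H.~T. Nguyen and S.~Wang, \emph{Brakke regularity for the Allen--Cahn flow}, arXiv:2010.12378.

\bibitem[Son97]{Soner} H.~M. Soner, \emph{Ginzburg--Landau equation and motion by mean curvature. I, II}, J. Geom. Anal. 7 (1997), 437--475 and 477--491.

\bibitem[Sta76]{Stacho} L.~L. Stach\'o, \emph{On the volume function of parallel sets}, Acta Sci. Math. (Szeged) 38 (1976), 365--374.

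\bibitem[Ton03]{Ton03} Y.~Tonegawa, \emph{Integrality of varifolds in the singular limit of reaction-diffusion equations}, Hiroshima Math. J. 33 (2003), 323--341.

\bibitem[Ton14]{Ton14} Y.~Tonegawa, \emph{A second derivative H\"older estimate for weak mean curvature flow}, Adv. Calc. Var. 7 (2014), 91--138.

\bibitem[TT16]{TT} K.~Takasao and Y.~Tonegawa, \emph{Existence and regularity of mean curvature flow with transport term in higher dimensions}, Math. Ann. 364 (2016), 857--935. Theorem numbers refer to arXiv:1307.6629.

\bibitem[Whi95]{Whi95} B.~White, \emph{The topology of hypersurfaces moving by mean curvature}, Comm. Anal. Geom. 3 (1995), 317--333.

\bibitem[Whi97]{Whi97} B.~White, \emph{Stratification of minimal surfaces, mean curvature flows, and harmonic maps}, J. Reine Angew. Math. 488 (1997), 1--35.

\end{thebibliography}
\end{document}
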